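\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title[Finiteness at infinity and a converse to Wylie's theorem]{Finiteness at Infinity and a Converse to Wylie's Fundamental Group Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wylie proved that a complete manifold with $\Ric+\mathcal{L}_Xg\geq\lambda g$, $\lambda>0$, has finite fundamental group. We show that every large metric ball has this same finite fundamental group. We also show that each component of the complement of a compact domain has finitely presented fundamental group, and that its classifying map factors through a finite complex. No bound on $X$ or on the curvature is assumed, so this applies to all complete shrinking Ricci solitons. In the opposite direction, we determine exactly which orientable $3$-manifolds satisfy the inequality. We prove that finiteness of the fundamental group is the only obstruction for closed manifolds, and for two large classes of open manifolds, once the dimension is large in terms of the group.
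\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topology of complete Riemannian manifolds $(M^n,g)$ that carry a smooth vector field $X$ with
\begin{equation}\label{Main}
\Ric_g+\mathcal{L}_Xg\geq\lambda g
\end{equation}
for a constant $\lambda>0$. Equality defines the shrinking Ricci solitons. When $X=\frac12\nabla f$, the left side is the Bakry--\'Emery tensor $\Ric_f=\Ric+\Hess f$.

Wylie \cite{Wylie} proved that such a manifold has finite fundamental group. The compact case is due to Lott \cite{Lott} for gradient fields and to Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FLGR} in general. Naber \cite{Naber} treated gradient fields with bounded Ricci curvature. More is known under extra hypotheses. For example, Fang, Man and Zhang \cite{FMZ} showed that $M$ has finite topological type if $X$ is a gradient and the Ricci curvature is bounded above. On the side of existence, Reiser and Tripaldi \cite{RT} developed gluing and surgery for the condition $\Ric_f>0$ and obtained it on all closed simply connected spin $5$-manifolds. Li \cite{Li} obtained it on all homotopy spheres of dimension at least seven.

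Our first result strengthens Wylie's conclusion without adding a hypothesis. By a \emph{domain} we mean a compact smooth submanifold of codimension zero.

\begin{thm}\label{Ends}
Let $(M,g)$ be a complete manifold satisfying \eqref{Main}, and let $p\in M$.
\begin{enumerate}
\item For all sufficiently large $R$, the map $\pi_1(B(p,R))\to\pi_1(M)$ is an isomorphism of finite groups.
\item Let $K\subset M$ be a domain and let $E$ be a component of $M\setminus\inte K$. Then $\pi_1(E)$ is finitely presented. Moreover, every map from $E$ to an aspherical CW complex is homotopic to a map into a finite subcomplex.
\end{enumerate}
\end{thm}

These are new restrictions even on simply connected manifolds. Part (1) excludes the Whitehead manifold. Example \ref{Example} gives manifolds that are excluded only by the last assertion of part (2). In dimension three the restrictions lead to a classification.

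\begin{thm}\label{Three}
An orientable $3$-manifold admits a complete metric and a vector field satisfying \eqref{Main} if and only if it has finite fundamental group and is exhausted by domains bounded by $2$-spheres. The vector field can then be taken to be a gradient.
\end{thm}

The spherical space forms, $\R^3$, $S^2\times\R$ and the complement of the standard Cantor set in $S^3$ all occur. The only contractible example is $\R^3$.

In high dimensions we prove a converse to Wylie's theorem. Every finite group $G$ is the fundamental group of a closed manifold of positive Ricci curvature, for instance of $SU(m)/G$ for an embedding $G\subset SU(m)$. Let $d(G)\geq3$ be the dimension of any such manifold.

\begin{thm}\label{Converse}
Let $M$ be a manifold with finite fundamental group $G$ and dimension $n\geq\max\{d(G)+2,6\}$. Suppose that either
\begin{enumerate}
\item $M$ is closed or is the interior of a compact manifold, or
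\item $n\geq7$ and $M$ is exhausted by domains whose boundary components are simply connected.
\end{enumerate}
Then $M$ carries a complete metric $g$ and a function $f$ with $\Ric_f\geq g$.
\end{thm}

Thus in these dimensions no characteristic class, bordism class or smooth structure obstructs \eqref{Main} on a closed manifold. Case (2) shows that finite topological type cannot be concluded in Theorem \ref{Ends}. Case (1), applied to the complement of a thickened $2$-complex in $S^n$, shows that every finitely presented group occurs there as $\pi_1(E)$. Our results fall short of a full classification in dimensions above three. In particular, we do not know whether the conditions of Theorem \ref{Ends} are sufficient in high dimensions when the ends are arbitrary.

Part (1) of Theorem \ref{Ends} comes from applying Wylie's second variation estimate to geodesic loops that minimize only locally. For part (2) we use the diffusion generated by $\Delta-2X$. It drifts towards $p$, and two independent copies of it stay close together by a static form of an inequality of Bamler \cite{Bamler}. We show that this remains true in the universal cover of $E$ until the diffusion arrives near $K$. The result is a coarse equivariant retraction onto a cocompact set. The existence theorems rest on the fact that $\Ric_f>0$ with convex boundary survives both attaching and deleting handles of index at least three.

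\section{Proof of Theorem \ref{Ends}}

\begin{dfn}
Put $r=d(p,\cdot)$, $\rho=\sqrt{1+r^2}$, $L=\Delta-2X$ and $c_n=\frac{\pi^2}{2}(n-1)+4$. Let $H_p\geq0$ be an upper bound for the Ricci curvature on $B(p,1)$.
\end{dfn}

Part (a) of the next lemma is the estimate of \cite{Wylie}, which goes back to Hamilton. Part (c) is the analogue of the inequality in \cite[\S3]{Bamler}.

\begin{lemma}\label{Variation}
\textup{(a)} There is an $\ell_0$ such that every geodesic loop at $p$ with nonnegative second variation has length at most $\ell_0$.

\textup{(b)} There is a $c>0$ such that $L\rho\leq\lambda(c-\rho)$ in the barrier sense.

\textup{(c)} $(L_x+L_y)\,d^2(x,y)\leq c_n-2\lambda d^2(x,y)$ in the barrier sense.
\end{lemma}

\begin{proof}
Let $\gamma:[0,\ell]\to M$ be a unit speed geodesic. Integrating \eqref{Main} along it gives
\begin{equation}\label{Int}
\int_0^\ell\Ric(\gamma',\gamma')\,ds\geq\lambda\ell-2g(X,\gamma'(\ell))+2g(X,\gamma'(0)).
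\end{equation}
Write $I(\phi)=\int_0^\ell\big((n-1)\phi'^2-\phi^2\Ric(\gamma',\gamma')\big)ds$.

For (a), suppose $\ell\geq2$ and take $\phi=\min\{s,1,\ell-s\}$. Then $I(\phi)\geq0$ and \eqref{Int} give $\lambda\ell\leq2(n-1)+2H_p+4|X_p|$.

For (b), let $\gamma$ be minimal from $p$ to a point with $r\geq1$, and take $\phi=\min\{s,1\}$. Then $\Delta r\leq I(\phi)$, so $Lr\leq n-1+H_p+2|X_p|-\lambda r$. Since $L\rho$ is bounded above on $B(p,1)$, (b) follows.

For (c), let $\gamma$ be minimal from $x$ to $y$. We have $\Delta_xd\leq I(\cos\frac{\pi s}{2\ell})$ and $\Delta_yd\leq I(\sin\frac{\pi s}{2\ell})$. The sum of the right sides is $\frac{(n-1)\pi^2}{4\ell}-\int\Ric(\gamma',\gamma')$. The drift terms cancel the boundary terms in \eqref{Int}. Hence $(L_x+L_y)d\leq\frac{(n-1)\pi^2}{4d}-\lambda d$, which implies (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ends}(1)]
Let $\ell_0<R\leq\infty$. Subdivide a loop in $B(p,R)$ finely and join the division points to $p$ by minimal geodesics. This writes it as a product of loops at $p$ of length less than $2R$. Every loop at $p$ of length less than $2R$ lies in $B(p,R)$. By Arzel\`a--Ascoli, its class in $\pi_1(B(p,R))$ therefore has a shortest representative. That representative is a geodesic loop with nonnegative second variation, so its length is at most $\ell_0$.

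By compactness, the loops of length at most $\ell_0$ represent finitely many classes in $\pi_1(B(p,\ell_0))$. Taking $R=\infty$ shows that $\pi_1(M)$ is finite. Let $F$ be the free group on these finitely many classes. We have shown that $F$ maps onto $\pi_1(B(p,R))$ for every $R>\ell_0$. The kernel of $F\to\pi_1(M)$ has finite index, so it is finitely generated. For large $R$ all of its generators are trivial in $\pi_1(B(p,R))$, and (1) follows.
\end{proof}

Let $Y_t$ be the diffusion generated by $L$. The functions $\rho$ and $d^2$ are locally semiconcave, so It\^o's formula holds for them as an inequality; compare \cite{Kendall}. By Lemma \ref{Variation}(b) the diffusion does not explode, and $m_t(x)=\EE_x\,\rho(Y_t)$ satisfies
\begin{equation}\label{Drift}
m_{t+s}(x)\leq e^{-\lambda s}m_t(x)+c\qquad(s,t\geq0).
\end{equation}
If $Y'$ is an independent copy with the same starting point, then Lemma \ref{Variation}(c) gives $\EE\,d^2(Y_t,Y'_t)\leq c_n/2\lambda$. Since $\rho$ is $1$-Lipschitz,
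\begin{equation}\label{Var}
\operatorname{Var}\rho(Y_t)\leq c_n/4\lambda .
\end{equation}
This gives uniform integrability locally in $(t,x)$, so $m_t(x)$ is continuous.

Now fix $K$ and $E$ as in the theorem. Let $\widetilde E$ be the universal cover of $E$ with its length metric, and put $\pi=\pi_1(E)$. Given $\tilde x\in\widetilde E$ over $x$, we start $Y$ at $x$ and lift it to a path $\widetilde Y$ from $\tilde x$. The lift is killed when it hits $\partial\widetilde E$, except that $\widetilde Y_0=\tilde x$ always. The main lemma says that at a suitable time the lift is concentrated near one translate of a fixed compact set.

\begin{lemma}\label{Concentration}
There are a continuous function $T:E\to[0,\infty)$, vanishing near $\partial E$, and a compact set $U\subset\widetilde E$ with the following property. For every $\tilde x\in\widetilde E$ there is an $\alpha\in\pi$ such that
\[
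\PP\big(\widetilde Y_{T(x)}\in\alpha U\big)\geq 9/10 .
\]
\end{lemma}

\begin{proof}
Choose $\rho_0$ with $K\subset\{\rho<\rho_0\}$, and let $D\geq\max\{16c,32\rho_0\}$ be a constant to be fixed below. By \eqref{Drift}, the times
\[
T_1(x)=\inf\{t:m_t(x)<2D\},\qquad T_0(x)=\inf\{t:m_t(x)\leq D\}
\]
are finite. The first is upper semicontinuous, the second is lower semicontinuous, and $T_1\leq T_0$. Hence there is a continuous $T$ with $T_1\leq T\leq T_0$. It vanishes where $\rho\leq D$, and $m_{T(x)}(x)\leq2D+c$ by \eqref{Drift}.

Fix $\tilde x$ with $T=T(x)>0$, so that $m_T(x)\geq D$. For integers $0\leq j<T$ put
\[
t_j=T-j,\qquad t_j^-=\max\{t_j-1,0\},\qquad b_j=e^{\lambda j}D/16 .
\]
By \eqref{Drift} we have $m_{t_j}(x)\geq8b_j$. Suppose that $Y$ enters $\{\rho\leq b_j\}$ by time $t_j$. By the strong Markov property and \eqref{Drift}, the conditional probability that $\rho(Y_{t_j})\leq2(b_j+c)\leq4b_j$ is then at least $1/2$. Chebyshev's inequality and \eqref{Var} give
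\begin{equation}\label{Far}
\PP\Big(\min_{t\leq t_j}\rho(Y_t)\leq b_j\Big)\leq Cb_j^{-2}.
\end{equation}
Here and below $C$ depends only on $n$ and $\lambda$.

Let $\widetilde Y'$ be an independent copy of $\widetilde Y$. Let $\delta_t$ be the distance between the two in $\widetilde E$, and put
\[
\sigma=\inf\{t:\delta_t\geq\rho(Y_t)-\rho_0\}.
\]
Up to time $\sigma$, every shortest path between them projects into $\{\rho\geq\rho_0\}$ and so avoids the boundary. In particular neither copy is killed, and the proof of Lemma \ref{Variation}(c) applies in $\widetilde E$. Thus $\delta_t^2$ has drift at most $c_n-2\lambda\delta_t^2$ before time $\sigma$. It\^o's formula for $e^{2\lambda t}\delta_t^2$ gives
\begin{equation}\label{Close}
\EE\big[\delta_t^2\,;\,t<\sigma\big]\leq c_n/2\lambda\qquad(t\geq0).
\end{equation}
On $[t_j^-,t_j]$ the process $\delta^2_{t\wedge\sigma}+c_n(t_j-t)$ is a nonnegative supermartingale. By the maximal inequality and \eqref{Close},
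\begin{equation}\label{Block}
\PP\big(t_j^-<\sigma\leq t_j\ \text{ and }\ \delta_\sigma\geq b_j/2\big)\leq Cb_j^{-2}.
\end{equation}
If $t_j^-<\sigma\leq t_j$, then either $\rho(Y_\sigma)\leq b_j$ or $\delta_\sigma\geq b_j-\rho_0\geq b_j/2$. Summing \eqref{Far} and \eqref{Block} over $j$, we obtain $\PP(\sigma\leq T)\leq CD^{-2}$. Fix $D$ so that this is at most $1/30$.

By \eqref{Close} and the bound $m_T(x)\leq2D+c$, there are constants $a$ and $b\geq 2D$, independent of $\tilde x$, such that
\[
\PP\big(\sigma>T,\ \delta_T\leq a,\ \rho(Y_T)\leq b\big)\geq9/10 .
\]
Conditioning on $\widetilde Y'$, we find a set of diameter at most $2a$ that lies over $\{\rho\leq b\}$ and contains $\widetilde Y_T$ with probability at least $9/10$. When $T(x)=0$ the set $\{\tilde x\}$ has the same properties. Since $E\cap\{\rho\leq b\}$ is compact, each such set lies in a translate of one compact set $U$.
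\end{proof}

\begin{proof}[Proof of Theorem \ref{Ends}(2)]
Choose a continuous function $\varphi:\widetilde E\to[0,1]$ with compact support $U'$ that equals $1$ on $U$. For $\alpha\in\pi$ put
\[
u_\alpha(\tilde x)=\EE\,\varphi\big(\alpha^{-1}\widetilde Y_{T(x)}\big),\qquad O_\alpha=\{u_\alpha>1/2\},
\]
where killed paths contribute zero. The Dirichlet semigroup applied to a bounded continuous function is continuous on $[0,\infty)\times\inte\widetilde E$, and $T=0$ near the boundary. So the sets $O_\alpha$ are open. They satisfy $O_\alpha=\alpha O_1$, and they cover $\widetilde E$ by Lemma \ref{Concentration}. Two events of probability greater than $1/2$ must meet. Hence $O_\alpha\cap O_{\alpha'}\neq\emptyset$ implies that $\alpha^{-1}\alpha'$ lies in the finite set
\[
S=\{s\in\pi:sU'\cap U'\neq\emptyset\}.
\]

Triangulate $E$ so finely that the closed star of each vertex $v$ of $\widetilde E$ lies in some $O_{\alpha(v)}$, and choose $v\mapsto\alpha(v)$ equivariantly. Then $\alpha(v)^{-1}\alpha(w)\in S$ for adjacent vertices. Order the vertices of $E$. Sending an ordered simplex $(v_0,\dots,v_k)$ to $(\alpha(v_0),\dots,\alpha(v_k))$ defines an equivariant map from $\widetilde E$ to the standard contractible $\pi$-complex. It descends to a classifying map $E\to B\pi$. The image lies in the finite subcomplex $F$ spanned by the bar simplices $[s_1|\cdots|s_k]$ with $k\leq n$ and all $s_i\in S$.

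Every map from $E$ to an aspherical complex factors, up to homotopy, through the classifying map. This proves the second assertion. The composite $\pi\to\pi_1(F)\to\pi$ is the identity, so $\pi$ is a retract of a finitely presented group. It is therefore finitely presented.
\end{proof}

\begin{example}\label{Example}
Let $\Gamma$ be Stallings' finitely presented group, for which $H_3(\Gamma;\mathbb Z)$ is not finitely generated \cite{Stallings}. Let $n\geq7$, and let $V\subset S^n$ be a regular neighborhood of a finite $2$-complex with fundamental group $\Gamma$. Then $K=S^n\setminus\inte V$ is simply connected, and $N=\partial K$ is spin with $\pi_1(N)=\Gamma$.

Enumerate $\pi_2(N)$ and kill its elements one at a time, by attaching $3$-handles separated by collars. At each stage the next class is represented by an embedded sphere with trivial normal bundle in the current boundary. We obtain an open manifold $M=K\cup E$ with $\pi_1(E)=\Gamma$ and $\pi_2(E)=0$. It is exhausted by simply connected domains whose complements have fundamental group $\Gamma$. But $H_3(E)\to H_3(\Gamma)$ is onto, so the classifying map of $E$ does not factor through a finite complex. Hence $M$ admits no complete metric satisfying \eqref{Main}.
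\end{example}

\section{Attaching and deleting handles}

\begin{dfn}
A \emph{weighted manifold} is a triple $(W,g,f)$. If $\nu$ is the outward unit normal of $\partial W$, put $\II=g(\nabla\nu,\cdot)$ and $H^f=\operatorname{tr}\II-\nu f$. A compact weighted manifold is \emph{positive} if $\Ric_f>0$ and $\II>0$. A compact manifold is positive if it carries such a structure.
\end{dfn}

The tensor $\Ric_f$ does not change when $g$ is scaled or a constant is added to $f$. The operations below do not alter the weighted metric near boundary components that they do not involve.

The first lemma is the weighted version of Perelman's gluing theorem, due to Reiser and Tripaldi \cite[Theorem A]{RT}. We include a proof because we need to keep a lower bound.

\begin{lemma}\label{Glue}
Let two weighted manifolds with $\Ric_f>\lambda g$, $\lambda\geq 0$, have compact boundary components identified by an isometry that matches the weights. Suppose that $\II_1+\II_2>0$ and $H_1^f+H_2^f>0$. Then the union can be smoothed, by a $C^0$-small change near the seam, so that $\Ric_f>\lambda g$.
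\end{lemma}

\begin{proof}
Near the seam write $g=dt^2+h$. Both $h$ and $f$ have the form $a+t_+b$ with $a,b$ smooth. Replace $t_+$ by the function $\phi$ that equals $t_+$ for $|t|\geq\eta$ and satisfies $\phi''=\eta^{-1}\chi(t/\eta)$. Here $\chi$ is an even bump function of integral one that is positive exactly on $(-1,1)$. As $\eta\to0$, on $|t|\leq\eta$ we have
\[
\Ric_f=\phi''\big((H^f_1+H^f_2)\,dt^2+\II_1+\II_2+O(\eta)\big)+Q(\phi')+O(\eta).
\]
In this formula $Q(\theta)$, $0\leq\theta\leq1$, is a continuous family of tensors along the seam, and $Q(0),Q(1)$ are the two one-sided values of $\Ric_f$. Where $\phi'$ is close to $0$ or $1$, we have $Q(\phi')>\lambda g$. Elsewhere $\phi''$ is of order $1/\eta$ and the first term dominates.
\end{proof}

\begin{lemma}\label{Corners}
Let $W$ be a compact weighted manifold with $\Ric_f>0$. Suppose that its boundary is smooth or consists of two faces meeting orthogonally, and that $\II\geq0$. Then $W$, with corners rounded, is positive.
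\end{lemma}

\begin{proof}
Replace $g$ by $e^{2\epsilon\zeta}g$, where $\zeta$ has positive outward derivative on the faces and $\epsilon$ is small. This makes the faces strictly convex. Let $d_i$ be the signed distance to the $i$th face, negative inside. For large $K$, the function $e^{Kd_i}-1$ is strictly convex near that face. A regularized maximum of these functions is strictly convex and has no critical points near $\partial W$. A sublevel set of it is the required manifold.
\end{proof}

The next two lemmas enlarge and shrink a boundary. They are variants of the cylinder and the cap used by Li \cite{Li} for twisted spheres.

\begin{lemma}\label{Collar}
Let $W$ be positive and let $N$ be a union of boundary components. Let $h$ be a metric on $N$, $\psi$ a function on $N$, and $S>0$. For all large $C$, one can attach a collar along $N$ so that the result is positive and its new boundary has metric $Ch$, weight $\psi+\mathrm{const}$, and $\II\geq S\cdot Ch$.
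\end{lemma}

\begin{proof}
Let $h_0,f_0$ be the given data on $N$, and take $Ch>h_0$. On $N\times[0,1]$ use
\[
dt^2+h_0+\chi(t)(Ch-h_0),\qquad f=(1-t)f_0+t\psi+B(t+t^2).
\]
Here $\chi(0)=0$, $\chi(1)=1$ and $\chi'>0$, with $\chi'(0)$ small and $\chi'(1)$ large. The function $t+t^2$ is strictly convex for this metric. So for large $B$ we have $\Ric_f>0$, and Lemma \ref{Glue} applies at $t=0$.
\end{proof}

\begin{lemma}\label{Cone}
Let $(N^m,h,\psi)$ be closed with $\Ric_\psi\geq ch$, $c>0$. Let $0<\rho_1\leq\sqrt{c/8}$ and $A,\epsilon>0$. For all sufficiently small $\rho_2>0$ there is a weighted metric $g=dt^2+\rho(t)^2h$ on $N\times[0,T]$, with $T\geq1$ and $\Ric_f>g$, such that:
\begin{itemize}
\item at $t=0$, we have $\rho=\rho_1$, $f=\psi$, $\II>0$ and $H^f>A$;
\item at $t=T$, we have $\rho=\rho_2$, $f=\psi+\mathrm{const}$, $\II\geq-(\epsilon/\rho_2)g$ and $H^f\geq-\epsilon/\rho_2$.
\end{itemize}
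\end{lemma}

\begin{proof}
Put $k=\max|\nabla\psi|$ and $B=1+2k^2/c$. For a small $\delta>0$ take
\[
\rho=\rho_1-\delta t,\qquad f=\psi+F(t),\qquad F(0)=0,\qquad F'=A+2t+B\delta/\rho .
\]
Then $\delta\rho F'\leq\delta\rho_1A+2\rho_1^2+B\delta^2$. On unit vectors tangent to $N$, the tensor $\Ric_f-g$ is at least
\[
\rho^{-2}\big(c-(m-1)\delta^2-\delta\rho F'-\rho^2\big)\geq c/2\rho^2
\]
when $\delta$ is small. On $\partial_t$ it equals $F''-1>B\delta^2/\rho^2$, and the mixed terms are at most $k\delta/\rho^2$ in absolute value. Since $Bc/2>k^2$, it is positive definite.

The conditions at $t=0$ are immediate. At $t=T=(\rho_1-\rho_2)/\delta$ the principal curvatures equal $-\delta/\rho_2$, and
\[
-\rho_2H^f\leq(m+B)\delta+\rho_2(A+2\rho_1/\delta).
\]
Choose first $\delta$ and then $\rho_2$ small.
\end{proof}

We now delete a submanifold, by a weighted form of the neck of Gromov and Lawson \cite{GL}.

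\begin{lemma}\label{Delete}
Let $W^n$ be positive. Let $\Sigma\subset W$ be a compact submanifold of codimension $k\geq3$ that meets $\partial W$ transversally in $\partial\Sigma$. Then the complement of an open tubular neighborhood of $\Sigma$ is positive.
\end{lemma}

\begin{proof}
We first prepare the boundary components that meet $\Sigma$. Let $h,f_0$ be the data on them, and fix $A>\max|\nu f|$. Attach the collar
\[
dt^2+\frac{\cos^2Kt}{\cos^2K\eta}\,h,\qquad f=f_0+A(t+\eta),\qquad-\eta\leq t\leq0 .
\]
For $K$ large and then $\eta$ small, it has $\Ric_f>0$ and Lemma \ref{Glue} applies. The metric now doubles smoothly across $t=0$. After an isotopy, $\Sigma$ is a product near $t=0$, so it doubles too. Let $r$ be the distance to the doubled submanifold. All changes of metric below are defined in terms of $r$, so they are invariant under the reflection. Therefore $\{t=0\}$ remains totally geodesic and orthogonal to the level sets of $r$.

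We use the following identity. If $\tilde g=e^{2u}g$ and $\tilde f=f+(n-2)u$, then
\begin{equation}\label{Conformal}
\widetilde{\Ric}_{\tilde f}=\Ric_f-(n-2)\,du^2-du\otimes df-df\otimes du-\big(\Delta u-\langle\nabla u,\nabla f\rangle\big)g .
\end{equation}
Put $s=-\log r$, and let primes denote $d/ds$.

\emph{Step 1.} Take $u=u(s)$ with $a=u'$. Suppose that $0\leq a\leq a_0=1/4n$ and $a'\leq a/2$. Since $\Delta r=(k-1)/r+O(1)$, formula \eqref{Conformal} gives
\[
\widetilde{\Ric}_{\tilde f}\geq\Ric_f+\frac a{r^2}\Big(k-2-\frac12-(n-2)a-O(r)\Big)g .
\]
This is positive for $r\leq r_0$, if $r_0$ is small. Let $u=0$ for $r\geq r_0$. On $r_0/2\leq r\leq r_0$, let $a$ rise to a positive constant, by a change so small in $C^2$ that positivity persists. Then increase $a$ to $a_0$ subject to $a'\leq a/2$, and keep $a=a_0$ from there on.

\emph{Step 2.} For $r\leq r_1$, where $r_1$ is much smaller, use
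\[
\tilde g=e^{2u}\hat g,\qquad\hat g=g+(\omega^2-1)\,r\Hess r,\qquad\tilde f=f+(n-2)u+v .
\]
Here $\omega>0$ and $v$ are fixed functions of $s+\log r_1$ on a fixed compact interval, and initially $\omega=1$ and $v=0$. Rescale by $r_1^{-2}$ and let $r_1\to0$. Then, uniformly along $\Sigma$, the weight $f$ converges smoothly to a constant and $\hat g$ converges smoothly to the model
\[
dr^2+\omega^2r^2g_{S^{k-1}}+g_{\R^{n-k}} .
\]
So it suffices to obtain strict inequalities in the model.

Put $\kappa=\omega'/\omega$, $\mu=\kappa'-\kappa+\kappa^2$ and $b=v'$. By \eqref{Conformal} and the warped product formulas, $r^2\widetilde{\Ric}_{\tilde f}$ is diagonal with respect to $\hat g$, with entries
\begin{align*}
\text{on }\R^{n-k}:&\quad B=a\big(k-2-(k-1)\kappa+b\big),\\
\text{on }S^{k-1}:&\quad B-\mu-b(1-\kappa)+(k-2)\big(\omega^{-2}-(1-\kappa)^2\big),\\
\text{radially}:&\quad B-(k-1)\mu+b'+b-(n-2)a^2-2ab .
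\end{align*}
If $b\equiv\kappa\equiv0$ and $\omega\leq1$, all three are at least $a/2$. Keeping $b=0$ and $|\kappa|,|\kappa'|$ small, we can therefore decrease $\omega$ to any prescribed constant $\omega_1>0$.

Finally, on an interval of length one, let $\kappa$ increase from $0$ to $1$, and put $b=k\kappa$. Then $B\geq a$, and the radial entry is at least
\[
a/2+\kappa'+(k-1)(\kappa-\kappa^2)+k\kappa(1-2a)>0 .
\]
On this interval $\omega\leq e\,\omega_1$, so the spherical entry is positive if $\omega_1$ was chosen small enough. At the end of the interval $\partial_r(\omega r)=\omega(1-\kappa)=0$. The last level set of $r$ is thus totally geodesic in the model $\hat g$. It is strictly convex for $\tilde g$, because $u$ increases towards $\Sigma$. Cut along it and apply Lemma \ref{Corners}.
\end{proof}

Deleting the cocore of a handle removes that handle. So Lemma \ref{Delete} lets us remove a last-attached handle of index at least three. Applied to a cancelling pair of handles of indices two and three, it shows that
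\begin{equation}\label{Trivial}
W\text{ positive and }\partial W\neq\emptyset\quad\Longrightarrow\quad W\,\natural\,(S^2\times D^{n-2})\text{ is positive}\qquad(n\geq3).
\end{equation}

\begin{lemma}\label{Attach}
If $W^n$ is positive, then so is any manifold obtained from $W$ by attaching a handle of index $k\geq3$.
\end{lemma}

\begin{proof}
We begin with a local model. Choose a smooth function $\beta_1(t)$ that vanishes for $t\leq0$, has $\beta_1''\geq\beta_1'>0$ for $t>0$, and has $\beta_1(1)=1$. For example, $\beta_1'$ may be a multiple of $e^{t-1/t}$. Choose a function $\chi(t)\geq0$ that equals $1$ for $t\leq2$ and $0$ for $t\geq3$. On $S^{k-1}\times(-1,4]\times\R^{n-k}$, with coordinates $t$ and $y$ on the last two factors, put
\begin{gather*}
\hat g=dt^2+e^{2t}g_{S^{k-1}},\qquad w=1+\epsilon\chi(t)|y|^2,\\
\gamma=|dy|^2+w^2\hat g,\qquad\beta=|y|^2+\beta_1(t)-1 .
\end{gather*}
When $k=n$ the variable $y$ is absent. For $|y|\leq1$ we have $\Hess_\gamma t=e^{2t}g_{S^{k-1}}+O(\epsilon)$, and hence
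\[
\Hess_\gamma\beta\geq2|dy|^2+4\epsilon\chi|y|^2w\,\hat g+\beta_1'\big(\hat g-O(\epsilon)\gamma\big).
\]
Fix $\epsilon$ small. Then $\beta$ is strictly convex at every point of $\{|y|\leq1\}$ where $t>0$ or $y\neq0$. Also, the hypersurface $\{|y|=1\}$ has $\II\geq0$.

The level set $\{\beta=0\}$ is diffeomorphic to $S^{k-1}\times\R^{n-k}$. Let $N$ be the component of $\partial W$ containing the attaching sphere. Using the framing, identify this level set with a tubular neighborhood of the sphere in $N$. Near the level set, the gradient lines of $\beta$ put $\gamma$ in the form $\phi^2d\beta^2+h_\beta$ with $\partial_\beta h_\beta>0$. By a partition of unity that leaves the part $t\geq-1/2$ unchanged, extend this to a metric of the same form on a thin collar $N\times[-\eta,0]$, with $\beta$ as the collar coordinate. Let
\[
Z=\big(N\times[-\eta,0]\big)\cup\{\beta\geq0,\ |y|\leq1,\ 0\leq t\leq4\}.
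\]
Attaching $D^k\times D^{n-k}$ to $Z$ along $\{t=4\}$ gives the trace of the handle. The outer boundary is smooth, since $\{|y|=1\}$ and $\{\beta=0\}$ coincide for $t\leq0$.

Choose an increasing convex function $\Psi$ that is linear on $[1,\infty)$ and has $\Psi''/\Psi'$ large on $[-\eta,0]$. Then $\Psi(\beta)$ is strictly convex on all of $Z$. By Lemma \ref{Collar}, we may assume that for some constant $C$ the metric of $W$ on $N$ is that of $C\gamma$ on $\{\beta=-\eta\}$, that the weight is constant there, and that the two second fundamental forms have positive sum. Give $Z$ the metric $C\gamma$ and the weight $A\Psi(\beta)$. For large $A$ we have $\Ric_f>0$ on $Z$, and Lemma \ref{Glue} joins $Z$ to $W$.

For $t\geq3$ we have $w=1$ and $\beta\geq2$. So there $Z$ is a weighted product of two factors with $\Ric_f>0$. One is a flat disc with a quadratic weight. The other is $S^{k-1}\times[3,4]$, whose boundary at $t=4$ is round and convex and has constant weight. Since $k-1\geq2$, after a rescaling we can attach to this boundary the cone of Lemma \ref{Cone}, with $\epsilon$ small. We close the cone with a round cap of constant weight and angular radius $\pi/4$. Lemma \ref{Glue} applies at both seams, so the second factor extends over a disc $D^k$ with $\Ric_f>0$. Its product with the flat disc completes the handle. The resulting boundary has $\II\geq0$, and Lemma \ref{Corners} finishes the proof.
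\end{proof}

\section{Proofs of Theorems \ref{Three} and \ref{Converse}}

We use the following theorem of Wall \cite[Theorem 3]{Wall}. Let $Z$ be a compact connected manifold of dimension at least six, and let $N$ be a boundary component such that $(Z,N)$ is $2$-connected. Then $Z$ is obtained from a collar of $N$ by attaching handles of index at least three.

\begin{lemma}\label{Extend}
Let $V=W\cup_NZ$ be a compact manifold of dimension at least six, where $N$ is a component of $\partial W$ and $W$ is positive. Suppose that $\pi_1(N)\to\pi_1(W)\to\pi_1(V)$ are isomorphisms and that $\pi_2(W)\to\pi_2(V)$ is onto. Then $V$ is positive.
\end{lemma}

\begin{proof}
By van Kampen's theorem, $\pi_1(N)\to\pi_1(Z)$ is an isomorphism. Excision in the universal covers and the Hurewicz theorem show that $(Z,N)$ is $2$-connected. Now apply Wall's theorem and Lemma \ref{Attach}.
\end{proof}

\begin{thm}\label{Compact}
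Every compact connected manifold $V$, with or without boundary, that has finite fundamental group $G$ and dimension $n\geq\max\{d(G)+2,6\}$ is positive.
\end{thm}

\begin{proof}
Take a closed manifold of dimension $d=d(G)$ with positive Ricci curvature and fundamental group $G$. Using Lemma \ref{Delete}, remove its handles of index at least three, from the top down. We obtain a positive manifold $W_0$ with fundamental group $G$ and handles of index at most two. Since $W_0$ is homotopy equivalent to a $2$-complex, there is a map $\phi:W_0\to V$ inducing an isomorphism on $\pi_1$. The group $\pi_2(V)$ is finitely generated, because the universal cover is compact. After applying \eqref{Trivial} several times, we may therefore assume that $\phi$ is onto on $\pi_2$.

Over a $2$-complex every stable vector bundle has a representative of rank two, and stably isomorphic bundles of rank at least three are isomorphic. So there is a bundle $\xi\to W_0$ of rank $n-d$ with $TW_0\oplus\xi\cong\phi^*TV$.

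Choose a metric connection on $\xi$ that is pulled back from $\partial W_0$ in a geodesic collar. Give the total space the connection metric with flat fibers and the weight $f+|v|^2$, where $v$ is the fiber variable. Along the zero section, the Bakry--\'Emery tensor is the direct sum of that of $W_0$ and twice the fiber metric. It is therefore positive on a thin disc bundle $W$. The two faces of $W$ are orthogonal and have $\II\geq0$. By Lemma \ref{Corners}, $W$ is positive.

The manifold $W$ has handles of index at most two, and its tangent bundle is the pullback of $TV$. By the Smale--Hirsch theorem \cite{Hirsch}, $\phi$ is homotopic to an immersion $W\to\inte V$. Since $n\geq5$, we may make this immersion injective on a two-dimensional spine by general position. It then embeds a neighborhood of the spine, which contains a copy of $W$. Finally, $\partial W$ is connected and $\pi_1(\partial W)\cong\pi_1(W)$, because the dual handles have index at least $n-2$. Lemma \ref{Extend} applies.
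\end{proof}

\begin{lemma}\label{Piece}
Let $V^n$ be compact and simply connected, with at least two boundary components. Let $N$ be a simply connected component of $\partial V$, and let $(h,\psi)$ be a weighted metric on $N$ with $\Ric_\psi>0$. Suppose that either $n=3$, or else $n\geq6$ and $V$ is spin if $N$ is. Then $V$ has a positive structure that induces $(h,\psi)$ on $N$ and has $H^f>0$ there.
\end{lemma}

\begin{proof}
For small $\eta>0$, the cylinder $P=N\times[0,1]$ with metric $dt^2+(1-\eta t(1-t))^2h$ and weight $\psi+t^2+2t$ is positive. It has the required data at $t=0$.

If $n=3$, then $V$ is a punctured sphere by the Poincar\'e conjecture. So $V$ is obtained from $P$ by deleting neighborhoods of points, and Lemma \ref{Delete} applies.

If $n\geq6$, identify $P$ with a collar of $N$. The group $\pi_2(V)$ is generated by the image of $\pi_2(N)$ and finitely many classes on which $w_2$ vanishes. Indeed, if $V$ is not spin, we can correct each generator by a class from $N$. Represent these classes by disjoint embedded spheres, which have trivial normal bundles, and join their tubular neighborhoods to $P$ by tubes. The resulting domain is positive by \eqref{Trivial}, and Lemma \ref{Extend} applies. Nothing has changed near $t=0$.
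\end{proof}

\begin{proof}[Proof of Theorem \ref{Converse}]
In case (1), let $M$ be the interior of the compact manifold $V$, which is positive by Theorem \ref{Compact}. If $\partial V\neq\emptyset$, choose a metric $h$ on it. Use Lemma \ref{Collar} and Lemma \ref{Glue} to attach $[1,\infty)\times\partial V$, with metric $C(dt^2+t^2h)$ and weight $At^2+\mathrm{const}$, where $A$ is large. The Ricci curvature of this end is bounded and $\Hess(At^2)=(2A/C)g$. So $\Ric_f$ has a positive lower bound on the resulting complete manifold. Rescaling makes the bound equal to one.

In case (2) we may assume that $M$ is open. Let $W_0\subset W_1\subset\cdots$ be the exhaustion, with $W_i\subset\inte W_{i+1}$. We may assume that each $W_i$ is connected, that its complement has no relatively compact components, and that $\pi_1(W_0)\to G$ is onto. By van Kampen's theorem, $G$ is the free product of $\pi_1(W_i)$, the fundamental groups of the components $E$ of $M\setminus\inte W_i$, and a free group with one generator for each boundary component of an $E$ beyond the first. The factor $\pi_1(W_i)$ is already all of $G$. So every $E$ is simply connected and has connected boundary. It follows that each component $V$ of $W_{i+1}\setminus\inte W_i$ is simply connected, has one incoming boundary component, and has at least one outgoing component.

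Suppose that some $E$ is not spin while $\partial E$ is. Then add to $W_i$ a tubular neighborhood of a $2$-sphere in $E$ with nontrivial normal bundle, joined to $\partial E$ by a tube. The new boundary component is simply connected and is not spin. Doing this inductively and passing to a subsequence, we arrange that every $V$ satisfies the spin hypothesis of Lemma \ref{Piece}.

Each component $N$ of each $\partial W_i$ is closed and simply connected, of dimension at least six. By Theorem \ref{Compact} it carries a weighted metric $(h_N,\psi_N)$ with $\Ric_{\psi_N}\geq c_Nh_N$, $c_N>0$. Give $W_0$ a positive structure by Theorem \ref{Compact}, and give each $V$ one by Lemma \ref{Piece}. By Lemma \ref{Collar}, we may assume that every outgoing boundary $N$ of every piece has metric a multiple of $h_N$ and weight $\psi_N+\mathrm{const}$. Call a rescaled piece \emph{small} if it has $\Ric_f>g$ and each outgoing metric is $\rho_1^2h_N$ with $\rho_1^2\leq c_N/8$. Every piece becomes small when it is scaled down far enough.

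Start with a small copy of $W_0$. Let $N$ be an outgoing boundary of a small piece that has already been placed, and let $V$ be the next piece. Choose $\epsilon>0$ smaller than $H^f$ and the principal curvatures on the incoming boundary of $V$. Choose $A$ larger than $|H^f|$ on the outgoing boundary $N$. Insert the cone of Lemma \ref{Cone}, with $\rho_2$ so small that $V$ is small after its metric is multiplied by $\rho_2^2$. The pieces are arranged in a tree, so we can match the weights by adding constants. Lemma \ref{Glue} then applies at both ends of the cone and preserves $\Ric_f>g$.

Continuing in this way gives a weighted metric on $M$ with $\Ric_f>g$. Every divergent curve crosses infinitely many cones, each of length at least one before smoothing. So the metric is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Three}]
Suppose that $M$ satisfies \eqref{Main}. Almost every $R$ is a regular value of the distance function $r$ \cite{Rifford}. For such an $R$, a gradient-like vector field gives a domain $W$ with $B(p,R-1)\subset W\subset B(p,R)$ whose inclusion in $B(p,R)$ is a homotopy equivalence. For large $R$, the group $\pi_1(W)$ is finite by Theorem \ref{Ends}(1). Since $W$ is orientable, duality gives $b_1(\partial W)\leq2b_1(W)=0$. So $\partial W$ consists of spheres, and these domains exhaust $M$.

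Conversely, suppose that $M$ has finite fundamental group and such an exhaustion. If $M$ is closed, it is a spherical space form by Perelman's theorem \cite{MT}, and there is nothing more to prove. Otherwise, arrange the exhaustion as in the first paragraph of case (2) above. By Perelman's theorem, $W_0$ is a spherical space form with finitely many balls removed, so it is positive by Lemma \ref{Delete}. The remaining pieces are covered by the case $n=3$ of Lemma \ref{Piece}, with $h_N$ round and $\psi_N=0$. Joining the pieces by cones as above gives a complete metric with $\Ric_f>g$. Then \eqref{Main} holds with $X=\frac12\nabla f$ and $\lambda=1$.
\end{proof}

\end{document}
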